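\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\bf\Large A short proof of the long time bounds for the 3D axially symmetric Boussinesq system without thermal diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Z. Li proved that, under a sign and symmetry condition on the data, the velocity of an axisymmetric swirl-free solution of the viscous non-diffusive Boussinesq system stays bounded in $W^{1,p}$, $2\le p<\infty$, for all time. We give a short proof of this theorem. We correct $\omega_\theta/r$ by means of a damped heat equation and obtain an inequality $F'+F\le C$ for a functional $F$ that dominates the enstrophy. One use of Duhamel's formula then bounds the vorticity in $L^\infty$. The proof needs no singular elliptic problem, no commutator and no induction on the Lebesgue exponent. We also lower the double exponential bound for the $H^m$ norms of the solution to $\exp(Ct^{4/5})$.
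\end{abstract}

\tableofcontents

\section{Introduction}
A viscous incompressible fluid that is driven by buoyancy and conducts no heat is modeled by the Boussinesq system
\begin{equation}\label{B}
\left\{\begin{aligned}
&\p_tv+v\cdot\na v-\Delta v+\na P=\rho e_3,\qquad (t,x)\in\R_+\times\R^3,\\
&\p_t\rho+v\cdot\na\rho=0,\\
&\dv v=0,\\
&(v,\rho)|_{t=0}=(v_0,\rho_0).
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $v$, the pressure $P$ and the temperature fluctuation $\rho$, and $e_3=(0,0,1)$. For $\rho_0=0$ these are the Navier--Stokes equations.

In two dimensions, global regularity is due to Chae \cite{Chae} and Hou--Li \cite{HL}. Upper bounds for large times can be found in \cite{KW,KMZ}. Kiselev--Park--Yao \cite{KPY} used a sign condition on the potential energy to obtain both algebraic lower bounds and sub-exponential upper bounds for $\na\rho$.

In three dimensions, axisymmetric Navier--Stokes flows without swirl are globally regular by the work of Ladyzhenskaya \cite{La} and Ukhovskii--Yudovich \cite{UY}. Abidi--Hmidi--Keraani \cite{AHK} extended this to \eqref{B} under restrictions on the support of $\rho_0$. Hmidi--Rousset \cite{HR} removed the restrictions, with an exponentially growing bound for $\|v(t)\|_{H^1}$. Li \cite{Li} refined their method and obtained algebraic bounds, which become uniform in time under the sign condition of \cite{KPY}. The purpose of this paper is to prove Li's results by a simpler argument.

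\subsection{The system in cylindrical coordinates}
Let $(r,\theta,z)$ be cylindrical coordinates, with frame $e_r,e_\theta,e_z=e_3$. We consider axisymmetric solutions without swirl:
\[
v=v_r(t,r,z)e_r+v_z(t,r,z)e_z,\qquad \rho=\rho(t,r,z).
\]
The vorticity is then $\omega=\curl v=\omega_\theta e_\theta$. With $\Omega=\omega_\theta/r$ one has
\begin{align}
\p_t\omega+v\cdot\na\omega-\Delta\omega&=\frac{v_r}{r}\,\omega+\curl(\rho e_3),\label{om}\\
\p_t\Omega+v\cdot\na\Omega-\Big(\Delta+\frac2r\p_r\Big)\Omega&=-\frac{\p_r\rho}{r}.\label{Om}
\end{align}
Since $|\na\omega|^2=|\na\omega_\theta|^2+\Omega^2$, we also have
\begin{equation}\label{pt}
|\Omega|\le|\na\omega|.
\end{equation}

We use the following conventions.
\begin{itemize}
\item $\|\cdot\|_p$ is the norm of $L^p(\R^3)$, and $\|g\|_{L^2\cap L^\infty}=\max\{\|g\|_2,\|g\|_\infty\}$. Integrals in $dx$ are over $\R^3$.
\item $C$ is an absolute constant. Subscripts indicate further dependence, and the subscript $0$ indicates dependence on the initial data.
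\item A \emph{global solution} is an axisymmetric solution of \eqref{B} without swirl such that, for every $T<\infty$,
\[
v\in C([0,T];H^1)\cap L^2(0,T;H^2)\cap L^1(0,T;W^{1,\infty}),\qquad \rho\in L^\infty(0,T;L^2\cap L^\infty).
\]
This covers the smooth solutions considered in \cite{Li}. Such solutions exist for the data below \cite{HR}, but no estimate from \cite{HR} or \cite{Li} enters our proofs.
\end{itemize}

\subsection{Main results}
The following hypothesis was introduced in \cite{Li}, following \cite{KPY}.

\begin{condition}\label{cond}
\begin{itemize}
\item[(i)] As functions of $x_3$, $(v_r)_0$ is even, while $(v_z)_0$ and $\rho_0$ are odd.
\item[(ii)] $\rho_0\le0$ on $\{x_3>0\}$.
\item[(iii)] $\int\rho_0x_3\,dx>-\infty$.
\end{itemize}
\end{condition}

The main theorem is \cite[Theorem 1.3]{Li}, together with an endpoint bound for the vorticity.

\begin{theorem}\label{T1}
Let $(v,\rho)$ be a global solution with
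\begin{equation}\label{data}
v_0\in H^1,\qquad \omega_0\in L^\infty,\qquad \Omega_0\in L^2,\qquad \rho_0\in L^2\cap L^\infty.
\end{equation}
If Condition \ref{cond} holds, then
\[
\sup_{t\ge0}\|\omega(t)\|_{L^2\cap L^\infty}\le C_0,\qquad
\sup_{t\ge0}\|v(t)\|_{W^{1,p}}\le C_{0,p}\quad(2\le p<\infty).
\]
The constants depend on the data only through the norms in \eqref{data} and $\int|\rho_0x_3|\,dx$, and this dependence is polynomial.
\end{theorem}

Without Condition \ref{cond}, the same estimates give algebraic growth, as in \cite[Proposition 1.4]{Li}. We have not optimized the exponents.

\begin{proposition}\label{P1}
Let $(v,\rho)$ be a global solution satisfying \eqref{data}. For $2\le p<\infty$, $1\le q<\infty$ and $t\ge0$,
\[
\|v(t)\|_{W^{1,p}}\le C_{0,p}(1+t)^{35},\qquad
\Big(\int_0^t\|\na^2(v(s)-e^{s\Delta}v_0)\|_p^q\,ds\Big)^{1/q}\le C_{0,p,q}(1+t)^{71}.
\]
The term $e^{s\Delta}v_0$ may be dropped whenever $\na^2e^{s\Delta}v_0\in L^q(0,1;L^p)$, for instance if $v_0\in W^{2,p}$.
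\end{proposition}

For higher derivatives we obtain the following.

\begin{theorem}\label{T2}
Let $m\ge3$ be an integer, and let $(v,\rho)$ be a global solution whose data lie in $H^m\times H^m$ and satisfy Condition \ref{cond}. Then, for $t\ge0$,
\begin{align}
\|\na\rho(t)\|_p&\le\|\na\rho_0\|_p\exp\big(C_0(1+t)^{4/5}\big),\qquad 1\le p\le\infty,\label{h1}\\
\|\na^m(v,\rho)(t)\|_2^2&\le C_{0,m}\exp\big(C_{0,m}(1+t)^{4/5}\big).\label{h2}
\end{align}
\end{theorem}

\begin{remark}
This implies \cite[Theorem 1.5]{Li}, where the bounds are $\exp(t^{4/5+\delta})$ and $\exp(\exp(t^{4/5+\delta}))$ for any $\delta>0$. For $p<2$, any finite bound on $\|\na\rho(t)\|_p$ requires $\na\rho_0\in L^p$, as one sees at $t=0$.
\end{remark}

The last statement implies \cite[Proposition 1.6]{Li}, again with one exponential fewer in the $H^m$ bound.

\begin{proposition}\label{P2}
If Condition \ref{cond} is omitted from Theorem \ref{T2}, then \eqref{h1} and \eqref{h2} hold with $71$ in place of $4/5$.
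\end{proposition}

\subsection{Strategy of the proof}
The difficulty is the source $\p_r\rho/r$ in \eqref{Om}. It behaves like two derivatives of a function that is controlled only in Lebesgue spaces. Following \cite{HR}, the proof in \cite{Li} removes it by subtracting $(\Delta+\frac2r\p_r)^{-1}\frac{\p_r\rho}{r}$ from $\Omega$. This requires $L^p$ estimates for two elliptic problems with singular coefficients. It also creates a commutator with $v\cdot\na$, which is handled by an operator identity and a Hardy--Sobolev inequality. The norms $\|\omega\|_{2^n}$ are then bounded by induction on $n$.

We use a parabolic correction instead:
\[
\p_t\psi-\Delta\psi+\psi=\rho,\quad\psi(0)=0,\qquad W=\frac{\p_r\psi}{r},\qquad G=\Omega+W.
\]
The source cancels, and there is no commutator because $\rho$ is never differentiated in time. The only estimate we need for $W$ is $|W|\le Cr^{-1/2}\sup_t\|\rho\|_\infty$, which is read off from the heat kernel. The zeroth order term in the equation for $\psi$ gives a damping term for $G$, at the price of a source $\Omega$.

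We then estimate $G$ and $\omega$ together. The dissipation of $\omega$ absorbs the source $\Omega$ by \eqref{pt}, and the two dissipations together absorb the vortex stretching. As long as the kinetic energy is bounded, this gives
\[
F'+F\le C_0,\qquad F=\|G\|_2^2+\|\omega\|_2^2.
\]
The uniform bound for $\|\Omega(t)\|_2$, which is the central step in \cite{Li}, is neither proved nor needed. Since the enstrophy is subcritical, Duhamel's formula leads from $\|\omega\|_2$ to $\|\omega\|_\infty$ in one step.

Several ingredients come from earlier work. The energy bound under Condition \ref{cond} is that of \cite{KPY,Li}, and so is the idea of using the finite total dissipation to make $\int_0^t\|\na v\|_\infty\,ds$ sublinear. The idea of correcting $\Omega$ by a term linear in $\rho$ is from \cite{HR}, and subtracting the solution of a linear parabolic problem is a classical way to treat a rough force. In two dimensions, \cite{KW} uses the elliptic corrector $\p_1(1-\Delta)^{-1}\rho$, and also obtains damping from the inequality $\|\omega\|_2^2\le\|v\|_2\|\na\omega\|_2$. What we add is the corrector $W$ with its pointwise bound, and the coupled estimate for $F$.

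Section \ref{S2} collects the tools. Theorem \ref{T1} is proved in Sections \ref{S31}--\ref{S33}, and the other statements in Sections \ref{S34} and \ref{S35}.

\section{Preliminary}\label{S2}
Young's convolution inequality gives the heat kernel bounds
\begin{equation}\label{heat}
\|\na^ke^{\tau\Delta}g\|_\infty\le C_k\,\tau^{-\frac k2-\frac3{2q}}\|g\|_q,\qquad \tau>0,\quad k\ge0,\quad 1\le q\le\infty.
\end{equation}
We use the Sobolev inequalities $\|g\|_6\le C\|\na g\|_2$ and $\|g\|_\infty\le C(\|g\|_2+\|\na g\|_4)$. For divergence-free $u\in H^1$ we also use $\|\na u\|_2=\|\curl u\|_2$ and the Calder\'on--Zygmund estimate $\|\na u\|_p\le C_p\|\curl u\|_p$, $2\le p<\infty$. The only other inequalities needed for Theorem \ref{T1} are the following two.

\begin{lemma}\label{L1}
If $g\in L^\infty$ is an axisymmetric function and $u\in H^1$, then
\[
|\p_re^{\tau\Delta}g|\le Cr^{1/2}\tau^{-3/4}\|g\|_\infty,\qquad \int\frac{|u|^2}{r}\,dx\le2\|u\|_2\|\na u\|_2.
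\]
\end{lemma}
\begin{proof}
The function $e^{\tau\Delta}g$ is smooth and axisymmetric, so its radial derivative vanishes on the axis. By \eqref{heat} with $k=1,2$, this derivative is bounded both by $C\tau^{-1/2}\|g\|_\infty$ and by $Cr\tau^{-1}\|g\|_\infty$. Take the geometric mean.

For the second inequality we may assume $u\in C_c^\infty$. Then $\int_0^\infty|u|^2dr=-2\int_0^\infty u\cdot\p_ru\;r\,dr$. Integrate in $\theta$ and $z$, and apply the Cauchy--Schwarz inequality.
\end{proof}

The next three standard facts are used only in Sections \ref{S34} and \ref{S35}. Let $\PP$ be the Leray projector.

\begin{lemma}\label{L2}
\begin{itemize}
\item[(a)] $\|\na e^{\tau\Delta}\PP g\|_\infty\le C\tau^{-1/2}\|g\|_\infty$ for $g\in L^2\cap L^\infty$.
\item[(b)] For $|\alpha|=m\ge3$ and $u,g\in H^m$,
\[
\|\p^\alpha(u\cdot\na g)-u\cdot\na\p^\alpha g\|_2\le C_m\big(\|\na u\|_\infty\|\na^mg\|_2+\|\na g\|_\infty\|\na^mu\|_2\big).
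\]
\item[(c)] For $1<p,q<\infty$, the map $g\mapsto\int_0^t\na^2e^{\tau\Delta}g(t-\tau)\,d\tau$ is bounded on $L^q(0,T;L^p)$, uniformly in $T$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), write $e^{\tau\Delta}\PP g=e^{\tau\Delta}g+\int_\tau^\infty\na\dv e^{\sigma\Delta}g\,d\sigma$, differentiate, and use \eqref{heat} with $k=1,3$. Part (b) is the classical commutator estimate \cite{KP}. Part (c) is maximal regularity for the heat equation \cite[Theorem 7.3]{LR1}.
\end{proof}

\section{Proof of main results}

\subsection{Fundamental energy bound}\label{S31}
\begin{proposition}\label{PE}
A global solution satisfies
\begin{equation}\label{en0}
\|\rho(t)\|_{L^2\cap L^\infty}=\|\rho_0\|_{L^2\cap L^\infty},\qquad \|v(t)\|_2\le\|v_0\|_2+t\|\rho_0\|_2.
\end{equation}
Under Condition \ref{cond} it also satisfies
\begin{equation}\label{en}
\frac12\|v(t)\|_2^2+\int_0^t\|\na v\|_2^2\,ds\le E_0:=\frac12\|v_0\|_2^2+\int|\rho_0x_3|\,dx<\infty.
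\end{equation}
\end{proposition}
\begin{proof}
The flow $X$ of $v$ preserves measure, and $\rho(t,X(t,x))=\rho_0(x)$. Together with the energy identity
\[
\frac12\frac{d}{dt}\|v\|_2^2+\|\na v\|_2^2=\int\rho v_3\,dx,
\]
this gives \eqref{en0}.

Assume Condition \ref{cond}. The symmetry (i) persists by uniqueness.\footnote{Uniqueness in our class is elementary. Let $(u,\sigma)$ be the difference of two solutions $(v,\rho)$ and $(\tilde v,\tilde\rho)$ with the same data. Testing $\p_t\sigma+v\cdot\na\sigma=-\dv(\tilde\rho u)$ with $H^1$ functions transported by $v$ gives $\|\sigma(t)\|_{H^{-1}}\le\|\rho_0\|_\infty\exp(\int_0^t\|\na v\|_\infty ds)\int_0^t\|u\|_2ds$. Also $\frac{d}{dt}\|u\|_2^2\le(1+2\|\na v\|_\infty)\|u\|_2^2+\|\sigma\|_{H^{-1}}^2$. Gr\"onwall's inequality gives $u=0$ and $\sigma=0$.} Hence $v_3=0$ on $\{x_3=0\}$, and $X_3(t,x)$ has the sign of $x_3$. By (i) and (ii), $\rho_0(x)X_3(t,x)\le0$. Therefore
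\[
\int_0^t\!\!\int\rho v_3\,dx\,ds=\int\rho_0(x)\int_0^t\p_sX_3(s,x)\,ds\,dx=\int\rho_0(x)\big(X_3(t,x)-x_3\big)\,dx\le\int|\rho_0x_3|\,dx.
\]
Integrating the energy identity now gives \eqref{en}.
\end{proof}

\subsection{Estimate of the corrected equation}\label{S32}
Fix $T>0$, and let $N\ge1$ be such that
\begin{equation}\label{N}
\|\omega_0\|_{L^2\cap L^\infty},\quad\|\Omega_0\|_2,\quad\sup_{t\le T}\|v(t)\|_2,\quad\sup_{t\le T}\|\rho(t)\|_{L^2\cap L^\infty}\ \le\ N.
\end{equation}
The next two propositions do not use the transport equation, so $\rho$ may be regarded as a given axisymmetric function. We prove them for smooth solutions, meaning that $v,\p_tv,\rho\in L^\infty(0,T;H^k)$ for all $k$. A routine mollification, written out at the end of Section \ref{S33}, removes this assumption.

\begin{proposition}\label{PH}
If \eqref{N} holds, then $\|\omega(t)\|_2\le CN^5$ for $0\le t\le T$.
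\end{proposition}
\begin{proof}
Define
\[
\psi(t)=\int_0^te^{-\tau}e^{\tau\Delta}\rho(t-\tau)\,d\tau,\qquad W=\frac{\p_r\psi}{r},\qquad G=\Omega+W.
\]
The functions $\Omega=\omega_2/x_1$ and $W=\p_1\psi/x_1$, and their time derivatives, lie in every $H^k$ by Hardy's inequality in $x_1$. This justifies the integrations by parts below. Since $e^{-\tau}\tau^{-3/4}$ is integrable on $(0,\infty)$, Lemma \ref{L1} gives $|W|\le CNr^{-1/2}$, and then
\begin{equation}\label{Wv}
\|Wv\|_2^2\le CN^2\int\frac{|v|^2}{r}\,dx\le CN^3\|\omega\|_2.
\end{equation}

Apply $\frac1r\p_r$ to $\p_t\psi-\Delta\psi+\psi=\rho$. On axisymmetric functions $\frac1r\p_r\Delta=(\Delta+\frac2r\p_r)\frac1r\p_r$, so
\[
\p_tW-\Big(\Delta+\frac2r\p_r\Big)W+W=\frac{\p_r\rho}{r}.
\]
Adding this to \eqref{Om} and using $W=G-\Omega$, we find
\begin{equation}\label{G}
\p_tG+v\cdot\na G-\Big(\Delta+\frac2r\p_r\Big)G+G=\dv(Wv)+\Omega.
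\end{equation}

Put $D=\|\na\omega\|_2=\|\curl\omega\|_2$, so that $\|\Omega\|_2\le D$ by \eqref{pt}. Multiply \eqref{G} by $2G$ and integrate. The singular term has a good sign:
\[
-\int\frac2r\,G\,\p_rG\,dx=2\pi\int_\R G^2|_{r=0}\,dz\ge0.
\]
The right side contributes at most $2\|Wv\|_2\|\na G\|_2+2D\|G\|_2$. Hence
\begin{equation}\label{EG}
\frac{d}{dt}\|G\|_2^2+\|\na G\|_2^2+\|G\|_2^2\le\|Wv\|_2^2+D^2.
\end{equation}

Next multiply \eqref{om} by $2\omega$ and integrate. Since $\frac{v_r}{r}|\omega|^2=v_r\omega_\theta(G-W)$,
\begin{equation}\label{Eo}
\begin{aligned}
\frac{d}{dt}\|\omega\|_2^2+2D^2&=2\int v_r\omega_\theta(G-W)\,dx+2\int\rho e_3\cdot\curl\omega\,dx\\
&\le2\|v\|_3\|\omega\|_2\|G\|_6+2\|Wv\|_2\|\omega\|_2+2ND\\
&\le\|\na G\|_2^2+C\|v\|_3^2\|\omega\|_2^2+\|Wv\|_2^2+\|\omega\|_2^2+2ND.
\end{aligned}
\end{equation}
We have
\[
\|v\|_3^2\le\|v\|_2\|v\|_6\le CN\|\omega\|_2,\qquad \|\omega\|_2^2=\int v\cdot\curl\omega\,dx\le ND.
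\]
Let $F=\|G\|_2^2+\|\omega\|_2^2$. Add \eqref{EG} and \eqref{Eo}, and use these two bounds, \eqref{Wv} and Young's inequality:
\begin{align*}
F'+F+D^2&\le C\|v\|_3^2\|\omega\|_2^2+2\|Wv\|_2^2+2\|\omega\|_2^2+2ND\\
&\le C\big(N^{5/2}D^{3/2}+N^{7/2}D^{1/2}+ND\big)\le D^2+CN^{10}.
\end{align*}
Thus $F'+F\le CN^{10}$. Since $W(0)=0$, we have $F(0)\le2N^2$, and so $F\le CN^{10}$ on $[0,T]$.
\end{proof}

\subsection{\texorpdfstring{$L^\infty$-bound of $\omega$}{Uniform bound of the vorticity}}\label{S33}
Since $v\cdot\na v=\frac12\na|v|^2-v\times\omega$, Duhamel's formula for $0\le h\le t$ reads
\begin{equation}\label{Du}
v(t)=e^{h\Delta}v(t-h)+\int_0^he^{\tau\Delta}\PP f(t-\tau)\,d\tau,\qquad f:=v\times\omega+\rho e_3.
\end{equation}

\begin{proposition}\label{PI}
If \eqref{N} holds, then $\|\omega(t)\|_\infty\le CN^{35}$ for $0\le t\le T$.
\end{proposition}
\begin{proof}
Let $Z=\sup_{t\le T}\|\omega(t)\|_\infty$, which is finite by smoothness. By Proposition \ref{PH},
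\[
\|v\times\omega\|_4\le\|v\|_6\|\omega\|_{12}\le C\|\omega\|_2^{7/6}\|\omega\|_\infty^{5/6}\le CN^{35/6}Z^{5/6}.
\]
Take the curl of \eqref{Du}, which removes $\PP$, and choose $h=\min\{t,1\}$. The term $\|e^{h\Delta}\omega(t-h)\|_\infty$ is at most $\|\omega_0\|_\infty$ if $t\le1$, and at most $C\|\omega(t-1)\|_2$ if $t>1$. By \eqref{heat} and Young's inequality,
\[
Z\le CN^5+C\int_0^1\big(\tau^{-7/8}N^{35/6}Z^{5/6}+\tau^{-1/2}N\big)\,d\tau\le\frac Z2+CN^{35}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Propositions \ref{PH} and \ref{PI}, with the Calder\'on--Zygmund and Sobolev inequalities, give on $[0,T]$
\begin{equation}\label{all}
\|\omega\|_{L^2\cap L^\infty}+\|v\|_{L^2\cap L^\infty}\le CN^{35},\qquad\|v\|_{W^{1,p}}\le C_pN^{35}\quad(2\le p<\infty).
\end{equation}
Under Condition \ref{cond}, Proposition \ref{PE} shows that \eqref{N} holds for every $T$ with
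\[
N=1+\|\omega_0\|_{L^2\cap L^\infty}+\|\Omega_0\|_2+\|\rho_0\|_{L^2\cap L^\infty}+\sqrt{2E_0}.\qedhere
\]
\end{proof}

\noindent\textbf{Solutions that are not smooth.}
We check that Propositions \ref{PH} and \ref{PI} hold for every global solution satisfying \eqref{N}. Let $\chi_\ve\ge0$ be a standard radial mollifier supported in $\{|x|\le\ve\}$. Let $v^\ve$ be the maximal strong solution of the Navier--Stokes equations with datum $\chi_\ve*v_0$ and force $(\chi_\ve*\rho)e_3$. By the classical local theory (see \cite[Chapter 7]{LR2}), $v^\ve$ is unique, it is smooth in the above sense, and it continues as long as its $H^1$ norm stays bounded. By uniqueness it is axisymmetric without swirl. For $t\le T$ in its lifespan, the energy estimate for the difference gives
\[
\|(v^\ve-v)(t)\|_2\le\Big(\|\chi_\ve*v_0-v_0\|_2+\int_0^T\|\chi_\ve*\rho-\rho\|_2\,ds\Big)\exp\int_0^T\|\na v\|_\infty\,ds,
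\]
and the right side tends to $0$ with $\ve$. From $|\omega_0|=r|\Omega_0|$ and \eqref{pt} we get
\[
|\Omega_0^\ve|\le2\chi_\ve*|\Omega_0|\quad(r\ge\ve),\qquad|\Omega_0^\ve|\le|\na\omega_0^\ve|\le2\ve|\na\chi_\ve|*|\Omega_0|\quad(r<\ve),
\]
so $\|\Omega_0^\ve\|_2\le C\|\Omega_0\|_2$. Hence, for small $\ve$, $v^\ve$ satisfies \eqref{N} with $CN$ in place of $N$ for as long as it exists in $[0,T]$. By Proposition \ref{PH} it exists on all of $[0,T]$. The bounds of both propositions then pass to $v$ by weak lower semicontinuity.

\subsection{Higher-order estimates}\label{S34}
We now prove Theorem \ref{T2}. Data in $H^m$, $m\ge3$, satisfy \eqref{data} by \eqref{pt} and the Sobolev embedding. Set $V(t)=\int_0^t\|\na v\|_\infty\,ds$. We first show that
\begin{equation}\label{V}
V(t)\le C_0(1+t)^{4/5}.
\end{equation}
By \eqref{all}, $\|f\|_{L^2\cap L^\infty}\le CN^{70}$. So \eqref{Du}, \eqref{heat} and Lemma \ref{L2}(a) give
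\begin{equation}\label{Lip}
\|\na v(t)\|_\infty\le Ch^{-3/4}\|\na v(t-h)\|_2+Ch^{1/2}N^{70},\qquad0<h\le t\le T.
\end{equation}
Here $N\le C_0$. The choice $h=t$ shows that $V(1)\le C_0$. For $T\ge1$ and a fixed $h\le1$, integrate \eqref{Lip} over $[1,T]$. By the Cauchy--Schwarz inequality and \eqref{en},
\[
V(T)-V(1)\le C_0\big(h^{-3/4}T^{1/2}+h^{1/2}T\big).
\]
Taking $h=T^{-2/5}$ proves \eqref{V}.

The map $X(t)^{-1}$ preserves measure and has Lipschitz constant at most $e^{V(t)}$. Since $\rho(t)=\rho_0\circ X(t)^{-1}$,
\begin{equation}\label{gr}
\|\na\rho(t)\|_p\le e^{V(t)}\|\na\rho_0\|_p,\qquad1\le p\le\infty,
\end{equation}
and \eqref{h1} follows.

By local well-posedness in $H^m$ and uniqueness, it suffices to prove \eqref{h2} as an a priori estimate. Put $Y=\|\na^m(v,\rho)\|_2^2$ and $B=1+\|\na\rho\|_\infty$. Differentiating \eqref{B} $m$ times and using Lemma \ref{L2}(b), we obtain
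\begin{align*}
Y'+2\|\na^{m+1}v\|_2^2&\le C_m\|\na v\|_\infty Y+C_mB\|\na^mv\|_2\|\na^m\rho\|_2\\
&\le\Big(C_m\|\na v\|_\infty+\frac1{1+t}\Big)Y+\lambda\|\na^mv\|_2^2,
\end{align*}
where $\lambda=C_m(1+t)B^2$. We absorb the last term by the viscosity, which keeps $B$ out of the Gr\"onwall exponent. Since $\lambda|\xi|^{2m}\le|\xi|^{2m+2}+\lambda^{m+1}$, Plancherel's theorem gives
\[
Y'\le\Big(C_m\|\na v\|_\infty+\frac1{1+t}\Big)Y+\lambda^{m+1}\|v\|_2^2.
\]
By \eqref{gr} and \eqref{en0}, the last term is at most $C_{0,m}(1+t)^{m+3}e^{2(m+1)V(t)}$. Gr\"onwall's inequality yields
\begin{equation}\label{Y}
Y(t)\le C_{0,m}(1+t)^{m+5}e^{C_mV(t)}.
\end{equation}
Together with \eqref{V}, this proves \eqref{h2}. \qed

\subsection{On Propositions \ref{P1} and \ref{P2}}\label{S35}
Without Condition \ref{cond}, \eqref{en0} shows that \eqref{N} holds with $N=C_0(1+T)$. The first bound in Proposition \ref{P1} is then \eqref{all}.

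Moreover, $\|\PP f(t)\|_p\le C_{0,p}(1+t)^{70}$. For $q>1$ the second bound follows from \eqref{Du} with $h=t$ and Lemma \ref{L2}(c), which give the estimate $C_{0,p,q}\,t^{1/q}(1+t)^{70}$. The case $q=1$ follows from $q=2$ by the Cauchy--Schwarz inequality. The last assertion of Proposition \ref{P1} holds because $\|\na^2e^{s\Delta}v_0\|_p\le C\|v_0\|_2$ for $s\ge1$.

Finally, \eqref{Lip} with $h=\min\{t,1\}$ gives $V(t)\le C_0(1+t)^{71}$. The derivations of \eqref{Lip}, \eqref{gr} and \eqref{Y} did not use Condition \ref{cond}, so Proposition \ref{P2} follows. \qed

\end{document}
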